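\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathscr P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hidden monotonicity is necessary and sufficient]{Hidden monotonicity is necessary and sufficient for the robust well-posedness of mean field games and master equations}
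\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the Lasry--Lions uniqueness theorem. On the torus of dimension $d\ge2$, with a fixed idiosyncratic noise and no common noise, we determine all smooth nonlocal data (subject to natural growth conditions) for which the master equation is globally well-posed regardless of the measure independent part of the running cost. These are exactly the data that become Lasry--Lions monotone after an infinite dimensional linear canonical transformation, generated by a symmetric kernel. This gives a global well-posedness theory for a new class of non-separable Hamiltonians, and shows that the class cannot be enlarged. For separable quadratic Hamiltonians, we show that uniqueness for all time independent external potentials already forces Lasry--Lions monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

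Mean field games (MFGs), which originate in \cite{LL,HMC}, describe Nash equilibria in large populations of small interacting agents. The master equation of Lions encodes these equilibria for all initial distributions at once, and its classical solutions yield rates of convergence for games with finitely many players (see \cite{CDLL,CD}). In general such solutions exist only for a short time, and global results rest on monotonicity assumptions. This paper asks to what extent these assumptions are \emph{necessary}.

We work on $\T^d=\R^d/\mathbb Z^d$ and write $\sP=\sP(\T^d)$. A noise intensity $\beta>0$ is fixed throughout, and $\nu:=\beta^2/2$. Given a flow of measures $(\mu_t)$, an agent minimizes
\begin{equation}\label{eq:control}
\E\Big[\int_{t_0}^T L(t,X_t,\mu_t,v_t)\dd t+G(X_T,\mu_T)\Big],\qquad \mathrm dX_t=v_t\dd t+\beta\dd B_t .
\end{equation}
With $H(t,x,\mu,p):=\sup_v\{-v\cdot p-L(t,x,\mu,v)\}$, the master equation for $V:[0,T]\times\T^d\times\sP\to\R$ is
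\begin{equation}\label{eq:master}
\left\{
\begin{aligned}
&-\pa_tV-\nu\Delta_xV+H(t,x,\mu,\pa_xV)-\nu\int \Div_y\pa_\mu V(t,x,\mu,y)\dd\mu(y)\\
&\qquad\qquad+\int\pa_\mu V(t,x,\mu,y)\cdot\pa_pH\big(t,y,\mu,\pa_xV(t,y,\mu)\big)\dd\mu(y)=0,\\
&V(T,x,\mu)=G(x,\mu).
\end{aligned}\right.
\end{equation}
A function $F:\T^d\times\sP\to\R$ is \emph{Lasry--Lions (LL) monotone} if
\[
\int\big(F(x,\mu)-F(x,\mu')\big)\dd(\mu-\mu')(x)\ge0\qquad\text{for all }\mu,\mu'\in\sP .
\]

\medskip

{\bf Literature review on monotonicity and well-posedness.}
For separable Hamiltonians $H=H_0(x,p)-F(x,\mu)$, the LL monotonicity of $F$ and $G$ gives uniqueness of equilibria \cite{LL} and global classical solutions of the master equation \cite{CDLL,CCD,CD}. Non-separable Hamiltonians have been treated under displacement monotonicity \cite{GMMZ,BMM} and under anti-monotonicity \cite{MZ}. Further sufficient conditions for uniqueness appear in \cite{GM} and, on finite state spaces, in \cite{CDF}. Master equations for monotone games of controls were solved in \cite{JM,LLMS}.

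Our starting point is the work of Bansil and M\'esz\'aros \cite{BM}. They show that displacement monotonicity can be \emph{hidden}: it may appear only after the canonical transformation $H_\alpha(x,\mu,p)=H(x,\mu,p-\alpha x)$. They note that these transformations add nothing in the LL setting, where the nonlocal theory is confined to separable Hamiltonians. They also pose the problem of understanding infinite dimensional canonical transformations, which do not seem to preserve the class of MFGs.

All of the above conditions are sufficient ones. In the opposite direction, non-uniqueness is known for particular families of non-monotone games \cite{BF,BC,Cir}, and Bardi and Fischer \cite{BF} show that the LL condition is essentially sharp within such a family. We are not aware of a previous result that derives monotonicity from well-posedness for general data.

\medskip

{\bf Our contributions.}
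The well-posedness of a single game cannot imply monotonicity, since every smooth game is well-posed over a short horizon. The Lasry--Lions theorem, however, concerns more than a single game. Its hypothesis involves only the \emph{interaction} between the agents, and its conclusion holds for every horizon and whatever the agents' private costs are. We characterize this property.

Let $L=L(x,\mu,v)$ be an admissible Lagrangian, that is, smooth, uniformly convex in $v$, and with the growth specified in Definition \ref{def:adm}. A \emph{private cost} is a function $\ell(t,x,v)$, independent of $\mu$, such that $L+\ell$ is admissible. For a kernel $K$ we write $K\mu(x):=\int K(x,y)\dd\mu(y)$.

\begin{thm}\label{thm:main}
Let $d\ge2$, let $L$ be admissible and time independent, and let $G$ be smooth. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $T>0$ and every private cost $\ell$, the master equation with data $(L+\ell,G)$ has a unique classical solution.
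\item[(ii)] For every $T>0$, every private cost $\ell$ and every initial distribution, the game with data $(L+\ell,G)$ has a unique equilibrium.
\item[(iii)] There is a symmetric kernel $K\in C^\infty(\T^d\times\T^d)$ such that
\begin{equation}\label{eq:L}
L(x,\mu,v)=L_0(x,v)+v\cdot\nabla K\mu(x)+\nu\Delta K\mu(x)+F(x,\mu),
\end{equation}
where $L_0$ and $F$ are smooth, and both $F$ and $G+\frac12K\mu$ are LL monotone.
\end{enumerate}
\end{thm}

When these conditions hold we call $(L,G)$ \emph{robustly well-posed}. In terms of the Hamiltonian, \eqref{eq:L} reads
\begin{equation}\label{eq:H}
H(x,\mu,p)=H_0\big(x,p+\nabla K\mu(x)\big)-\nu\Delta K\mu(x)-F(x,\mu).
\end{equation}
The case $K=0$ is the classical LL theory. If $\nabla_x\nabla_yK\not\equiv0$, then $H$ is not separable. The kernel need not be small or have a sign. The main assertion is (ii)$\Rightarrow$(iii), where no structure is assumed in advance on the way $L$ depends on $\mu$.

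For the most studied model, a much smaller family of private costs detects every failure of monotonicity.

\begin{thm}\label{thm:quad}
Let $d\ge2$ and let $F$ be smooth. Consider the games with
\[
H(x,\mu,p)=\tfrac12|p|^2-\ell(x)-F(x,\mu),\qquad G(x,\mu)=g(x),
\]
where $\ell,g\in C^\infty(\T^d)$ and $T>0$ are arbitrary. The following are equivalent: all of these games have a classically well-posed master equation; all of them have a unique equilibrium for every initial distribution; $F$ is LL monotone.
\end{thm}

\begin{rmk}[The canonical transformation]\label{rmk:can}
The phase space of the MFG system consists of pairs $(\mu,u)$ of a measure and a value function. Each functional $S$ on $\sP$ generates a canonical transformation $(\mu,u)\mapsto(\mu,u+\delta_\mu S(\mu))$. Those of \cite{BM} come from linear functionals $S$. The quadratic functional $S(\mu)=\frac14\int K\mu\dd\mu$ gives
\begin{equation}\label{eq:can}
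(\mu,u)\longmapsto\big(\mu,\,u+\tfrac12K\mu\big).
\end{equation}
As anticipated in \cite{BM}, this does not preserve the class of MFGs. By It\^o's formula, it turns \eqref{eq:L} into a game \emph{of controls}, with final cost $G+\frac12K\mu$ and Lagrangian
\[
L_0(x,v)+F(x,\mu)+\frac12\int\big[(v\cdot\nabla_x+\nu\Delta_x)-(w\cdot\nabla_y+\nu\Delta_y)\big]K(x,y)\dd\eta(y,w),
\]
where $\eta$ is the joint law of positions and controls. The integrand is antisymmetric under $(x,v)\leftrightarrow(y,w)$, so it drops out of the LL pairing. Thus (iii) says that the transformed game is LL monotone. Theorem \ref{thm:main} shows that no further transformation, and no other mechanism, produces additional robustly well-posed data.
\end{rmk}

\medskip

{\bf Further implications of our main results.}
Let $k\in C^\infty(\T^d)$ be even and non-constant.
\begin{itemize}
\item If $k$ has non-negative Fourier coefficients, then
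\begin{equation}\label{eq:ex}
H=\tfrac12|p+\nabla k*\mu(x)|^2-\ell(x),\qquad G=-\vartheta\,k*\mu(x)
\end{equation}
is robustly well-posed if and only if $\vartheta\le\frac12$. Here $F=-\nu\Delta k*\mu$ is LL monotone. For $0<\vartheta\le\frac12$ the final cost is attractive and can be arbitrarily large.
\item For a measure dependent drift, $H=\frac12|p|^2+b(x,\mu)\cdot p-f(x,\mu)$, robust well-posedness forces $b=b_0(x)+\nabla K\mu(x)$. So the drift must come from a symmetric pair potential.
\item If $k\ge0$, the congestion type Lagrangian $\frac12|v|^2+(k*\mu)(x)\sqrt{1+|v|^2}+F(x,\mu)$ is never robustly well-posed, however strongly monotone the smooth functions $F$ and $G$ are.
\end{itemize}

\medskip

{\bf Some concluding remarks.}
\begin{itemize}
\item The proof of necessity uses private costs to reduce the game to a single choice between two prescribed behaviors. If each behavior is much the better one when everybody adopts it, there are two equilibria. For periodic behaviors this gives an inequality along closed loops. Shaking the agents shows that the interaction is affine in $v$, and speeding up the loops shows that its linear part comes from a symmetric kernel.
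\item The passage from an inequality along cycles to a Lyapunov functional is in the spirit of dissipativity theory \cite{Wil}. The integration by parts behind the term $\frac12K\mu$ is familiar for linear permanent price impact, which corresponds to a multiple of $K(x,y)=xy$ (cf.\ the model of \cite{CL}).
\item The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) also hold for $d=1$. Our proofs of necessity use $d\ge2$, and we leave the one dimensional case open. We do not treat common noise or local couplings.
\end{itemize}

\section{Preliminaries}

We equip $\sP$ with the Wasserstein distance $W_1$, which makes it compact. We write $|x-y|$ for the distance on $\T^d$, $\Leb$ for the Lebesgue measure, and $\la\cdot,\cdot\ra$ for the pairing of functions with measures or distributions. All balls in $\T^d$ have radius less than $1/4$.

Let $z$ be a finite dimensional variable. A \emph{linear derivative} of $\Phi(z,\mu)$ is a continuous function $\delta_\mu\Phi(z,\mu,y)$ such that
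\[
\Phi(z,\mu)-\Phi(z,\mu')=\int_0^1\big\la\delta_\mu\Phi(z,\mu'+s(\mu-\mu'),\cdot),\mu-\mu'\big\ra\dd s .
\]
The Wasserstein gradient is $\pa_\mu\Phi=\nabla_y\delta_\mu\Phi$. We call $\Phi$ \emph{smooth} if $\Phi$ and $\delta_\mu\Phi$ have jointly continuous derivatives of all orders in $(z,y)$.

For a smooth $F$ and a distribution $\rho$ of zero mass, put $F'(\mu)\rho(x):=\la\delta_\mu F(x,\mu,\cdot),\rho\ra$. Then $F$ is LL monotone if and only if
\begin{equation}\label{eq:infmon}
\la F'(\mu)\rho,\rho\ra\ge0\qquad\text{for all such $\rho$ and all }\mu\in\sP .
\end{equation}
For the direct implication, differentiate along $\mu+s\rho$ when $\mu$ has a positive smooth density and $\rho$ is smooth, and then approximate. The converse follows by integration.

\begin{defin}\label{def:adm}
A function $L:[0,T]\times\T^d\times\sP\times\R^d\to\R$ is \emph{admissible} if it is smooth and, for some $C>0$,
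\[
C^{-1}\Id\le\pa_{vv}L\le C\,\Id,\qquad |\pa_xL|+|\pa_\mu L|+|\pa_{x\mu}L|\le C(1+|v|),\qquad|\pa_{v\mu}L|\le C .
\]
\end{defin}

In particular, the difference $D=L(\cdot,\mu,\cdot)-L(\cdot,\mu',\cdot)$ satisfies
\begin{equation}\label{eq:diff}
|D|+|\pa_xD|\le C(1+|v|)W_1(\mu,\mu'),\qquad|\pa_vD|\le CW_1(\mu,\mu').
\end{equation}

\begin{defin}
A \emph{classical solution} of \eqref{eq:master} is a function $V$ that satisfies it pointwise and for which $V$, $\pa_tV$, $\pa_xV$, $\pa_{xx}V$, $\delta_\mu V$, $\pa_\mu V$, $\pa_{x\mu}V$ and $\pa_{y\mu}V$ exist and are continuous. An \emph{equilibrium} starting from $(t_0,\mu)$ is a solution $(u,m)\in C^{1,2}\times C([t_0,T];\sP)$ of
\begin{equation}\label{eq:mfg}
\left\{\begin{aligned}
&-\pa_tu-\nu\Delta u+H(t,x,m_t,\nabla u)=0,&&u(T)=G(\cdot,m_T),\\
&\pa_tm-\nu\Delta m-\Div\big(m\,\pa_pH(t,x,m_t,\nabla u)\big)=0,&&m_{t_0}=\mu,
\end{aligned}\right.
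\end{equation}
where the second equation holds in the sense of distributions.
\end{defin}

We use the following standard facts (see \cite{LSU,CP}). Let $L$ be admissible and $G$ smooth. Then $H$ is smooth and uniformly convex in $p$, with $|\pa_xH|\le C(1+|p|)$. For each continuous flow $m$, the first equation of \eqref{eq:mfg} has a unique classical solution $u[m]$, the value function of \eqref{eq:control}. For every $n$, the map $m\mapsto u[m]$ is bounded into $C^1([t_0,T];C^n)$ and continuous into $C([t_0,T];C^n)$. Let $\Psi(m)$ be the flow of laws of the optimally controlled process with the given initial law. This \emph{best response map} is continuous, and its values are uniformly $\frac12$-H\"older in time, so its range is relatively compact. Its fixed points are the equilibria. By Schauder's theorem, every non-empty closed convex set of flows that is invariant under $\Psi$ contains one.

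\begin{lem}\label{lem:ws}
If \eqref{eq:master} has a classical solution $V$, then each $(t_0,\mu)$ has a unique equilibrium $(u,m)$, and $V(t_0,\cdot,\mu)=u(t_0,\cdot)$. In particular $V$ is unique.
\end{lem}

\begin{proof}
Let $(u,m)$ be any equilibrium and $z(t,x)=V(t,x,m_t)-u(t,x)$. The chain rule and the two equations give $|\pa_tz+\nu\Delta z|\le C\|\nabla z(t)\|_\infty$ and $z(T)=0$. By Duhamel's formula,
\[
\|\nabla z(t)\|_\infty\le C\int_t^T(s-t)^{-1/2}\|\nabla z(s)\|_\infty\dd s,
\]
so $z=0$. Hence $m$ solves the McKean--Vlasov equation with drift $-\pa_pH(t,x,\mu,\pa_xV(t,x,\mu))$. This drift is Lipschitz in $(x,\mu)$, so $m$ is unique, and therefore so is $u$.
\end{proof}

This proves (i)$\Rightarrow$(ii) in Theorem \ref{thm:main}.

\section{A new well-posedness theory for non-separable Hamiltonians}

Adding a private cost to \eqref{eq:L} only changes $L_0$. So the next theorem proves (iii)$\Rightarrow$(i). We follow the linearization strategy of \cite{CDLL}, with the LL pairing taken in the variables \eqref{eq:can}.

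\begin{thm}\label{thm:suff}
Let $d\ge1$ and let $G$ be smooth. Let $L$ be admissible and of the form \eqref{eq:L}, where $K$ is smooth and symmetric and $L_0$ may depend on time. If $F$ and $G+\frac12K\mu$ are LL monotone, then \eqref{eq:master} has a unique classical solution.
\end{thm}

\begin{proof}
\emph{Step 1: uniqueness of equilibria.} Put $w=u+Km$ and omit $(t,x)$ from the notation. By \eqref{eq:H}, the system \eqref{eq:mfg} becomes
\[
-\pa_tu-\nu\Delta w+H_0(\nabla w)=F(m),\qquad\pa_tm-\nu\Delta m-\Div(m\,\pa_pH_0(\nabla w))=0 .
\]
For two equilibria put $z=u-u'$, $\rho=m-m'$ and $\mathcal E(t)=\la z_t+\frac12K\rho_t,\rho_t\ra$. Since $K$ is symmetric,
\[
\mathcal E'=\la\pa_tz,\rho\ra+\la z+K\rho,\pa_t\rho\ra=\la\pa_tz,\rho\ra+\la w-w',\pa_t\rho\ra .
\]
When we insert the equations, the Laplacians cancel. The uniform convexity of $H_0$ then gives, for some $c>0$,
\[
\mathcal E'\le-\la F(m)-F(m'),\rho\ra-c\int|\nabla w-\nabla w'|^2\dd(m+m').
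\]
If both equilibria start from $(t_0,\mu)$, then $\mathcal E(t_0)=0$. Moreover $\mathcal E(T)\ge0$, because $G+\frac12K\mu$ is LL monotone. Hence $\nabla w=\nabla w'$ almost everywhere for $(m+m')\dd t$. So $m$ and $m'$ solve the same linear Fokker--Planck equation, and the two equilibria coincide.

Extend $m$ by $\mu$ on $[0,t_0]$, and let $u=u[m]$ on all of $[0,T]$. By compactness and uniqueness, $(t_0,\mu)\mapsto(u,m)$ is continuous into $C([0,T];C^n\times\sP)$ for every $n$. Define $V(t_0,x,\mu):=u(t_0,x)$.

\smallskip
\emph{Step 2: an equation for differences.} Let $\theta=(t_0,\mu,\mu')$, and let $(u,m)$ and $(u',m')$ start from $(t_0,\mu)$ and $(t_0,\mu')$. By the fundamental theorem of calculus, their difference solves
\begin{align}
&-\pa_tz-\nu\Delta z+b_1\cdot\nabla z+\la h(t,x,\cdot),\rho_t\ra=0,\qquad z(T,x)=\la g(x,\cdot),\rho_T\ra,\label{eq:lin1}\\
&\pa_t\rho-\nu\Delta\rho-\Div(b\rho)=\Div\big(m'[A\nabla z+\la k(t,x,\cdot),\rho_t\ra]\big)\quad\text{for }t>t_0 .\label{eq:lin2}
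\end{align}
Here $b=\pa_pH(m,\nabla u)$, while $b_1,h,A,k,g$ are the averages of $\pa_pH$, $\delta_\mu H$, $\pa_{pp}H$, $\delta_\mu\pa_pH$, $\delta_\mu G$ along the segment joining the two solutions. These coefficients and all their spatial derivatives are jointly continuous in all variables, including $\theta$.

Let $\mathcal X=C([0,T];(C^4)^*)$. For any $\rho\in\mathcal X$, let $\mathcal Z\rho$ be the solution of \eqref{eq:lin1}. For each $n$, the operator $\mathcal Z:\mathcal X\to C([0,T];C^n)$ is bounded and norm continuous in $\theta$. Let $P_{s,t}$, $s\le t$, be the evolution operator of $-\pa_s\phi-\nu\Delta\phi+b\cdot\nabla\phi=0$. It is uniformly bounded on each $C^n$, and norm continuous in $(s,t,\theta)$ from $C^{n+1}$ to $C^n$. Define
\begin{align*}
\la\phi,(\mathcal S\rho_0)_t\ra&=\la P_{t_0,t\vee t_0}\phi,\rho_0\ra,\\
\la\phi,(\mathcal T\rho)_t\ra&=-\int_{t_0}^{t\vee t_0}\!\!\int\nabla P_{s,t}\phi\cdot\big[A\nabla\mathcal Z\rho+\la k,\rho_s\ra\big]\dd m'_s\dd s .
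\end{align*}
Then $\mathcal S:(C^3)^*\to\mathcal X$ and $\mathcal T:\mathcal X\to\mathcal X$ are bounded and norm continuous in $\theta$. The image of the unit ball under $\mathcal T$ is equicontinuous and takes values in a bounded subset of $(C^1)^*$, so $\mathcal T$ is compact. Equation \eqref{eq:lin2} says that
\[
(\Id-\mathcal T)(m-m')=\mathcal S(\mu-\mu').
\]

\smallskip
\emph{Step 3: invertibility.} Suppose that $\mu=\mu'$ and $\rho=\mathcal T\rho$. Then $\rho_t$ has zero mass and $\rho_{t_0}=0$. With $z=\mathcal Z\rho$ and $\zeta=z+K\rho$, the equations \eqref{eq:lin1}--\eqref{eq:lin2} read
\[
-\pa_tz-\nu\Delta\zeta+b\cdot\nabla\zeta=F'(m)\rho,\qquad\pa_t\rho-\nu\Delta\rho-\Div(b\rho)=\Div(mA\nabla\zeta),
\]
with $z(T)=G'(m_T)\rho_T$ and $A=\pa_{pp}H_0(\nabla w)$. On $[t_0,T]$ the functions $z$ and $K\rho$ are $C^1$ in time and smooth in space. So we may compute as in Step 1:
\[
\frac{\mathrm d}{\mathrm dt}\la z+\tfrac12K\rho,\rho\ra=-\la F'(m)\rho,\rho\ra-\int A\nabla\zeta\cdot\nabla\zeta\dd m .
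\]
By \eqref{eq:infmon} for $F$ and for $G+\frac12K\mu$, we get $\nabla\zeta=0$ almost everywhere for $m\dd t$. Hence $\rho=\mathcal T\rho=0$. By the Fredholm alternative, $\Id-\mathcal T$ is invertible when $\mu=\mu'$. By continuity and compactness, it is invertible whenever $W_1(\mu,\mu')$ is small, and the inverse is norm continuous in $\theta$.

\smallskip
\emph{Step 4: conclusion.} For such $\theta$, put $R(\theta,x,y)=[\mathcal Z(\Id-\mathcal T)^{-1}\mathcal S\delta_y](t_0,x)$. Then
\[
V(t_0,x,\mu)-V(t_0,x,\mu')=\la R(\theta,x,\cdot),\mu-\mu'\ra .
\]
The map $y\mapsto\delta_y$ is $C^2$ into $(C^3)^*$. So $R$ is continuous, together with its derivatives of any order in $x$ and of order at most two in $y$. It follows that $R((t,\mu,\mu),x,y)$ is a linear derivative of $V$ with the required regularity.

By uniqueness, $V(t,x,m_t)=u(t,x)$ for $t\ge t_0$. Therefore
\[
V(t,x,\mu)-V(t_0,x,\mu)=\big[u(t,x)-u(t_0,x)\big]-\big[V(t,x,m_t)-V(t,x,\mu)\big].
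\]
Divide by $t-t_0$, let $t\downarrow t_0$ and use \eqref{eq:mfg}. We find that the right time derivative of $V$ exists and is given by \eqref{eq:master}. It is continuous, so $V$ is $C^1$ in time. Uniqueness follows from Lemma \ref{lem:ws}.
\end{proof}

\subsection{Comparison with previous results on non-separable Hamiltonians}
The example \eqref{eq:ex}, viewed as periodic data on $\R^d$, is not covered by \cite{BM} when $\ell$ is non-constant. The second order displacement monotonicity condition used there requires $\pa_{xx}H_\alpha\le0$. At points where $p-\alpha x+\nabla k*\mu=0$ we have
\[
\pa_{xx}H_\alpha=(\nabla^2k*\mu-\alpha\,\Id)^2-\nabla^2\ell,
\]
and this has a positive eigenvalue somewhere, for every $\alpha$.

The LL type condition of \cite[Section 3]{LLMS} requires $-H(x,\mu,\varphi(x))$ to be LL monotone for every smooth bounded Lipschitz field $\varphi$. For \eqref{eq:ex} this fails on a pair of Dirac masses when $\varphi$ is suitably large. After the transformation of Remark \ref{rmk:can}, the game does satisfy the LL condition for games of controls used in \cite{JM}. However, the term $v\cdot\nabla K\mu$ violates the derivative bounds assumed there, which is why we gave a direct proof.

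\section{Necessity of hidden monotonicity}

In this section $d\ge2$, and we assume condition (ii) of Theorem \ref{thm:main}. Define the interaction
\[
I(x,\mu,v):=L(x,\mu,v)-L(x,\Leb,v).
\]
By \eqref{eq:diff}, $|I|+|\pa_xI|\le C(1+|v|)$ and $|\pa_vI|\le C$. Also, $I+\kappa|v|^2$ is admissible for $\kappa$ large.

Let $a$ be a smooth vector field on $[0,T]\times\T^d$. Denote by $X^\pi$ the solution of $\mathrm dX=a(t,X)\dd t+\beta\dd B$ with initial law $\pi$, and write $x$ in place of $\pi=\delta_x$. For a flow $\mu$, set
\[
J(\pi;\mu)=\E\Big[\int_0^TI\big(X^\pi_t,\mu_t,a(t,X_t^\pi)\big)\dd t+G(X^\pi_T,\mu_T)\Big].
\]
Given two initial laws $\pi_\pm$, let $m^\pm_t=\Law(X_t^{\pi_\pm})$, and define
\begin{align*}
\mathcal D(a;\pi_+,\pi_-)&=J(\pi_+;m^+)-J(\pi_-;m^+)-J(\pi_+;m^-)+J(\pi_-;m^-),\\
M(a;\pi_+,\pi_-)&=1+T+\sum_\pm\E\int_0^T|a(t,X_t^{\pi_\pm})|\dd t .
\end{align*}
For fixed $a$, all these objects are Lipschitz in the initial laws, uniformly in $\mu$. They change arbitrarily little if $a$ is cut off near $t=0$ and $t=T$. So we may concatenate fields in time without losing smoothness.

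\subsection{Games with a single decision}

We first show that the population can be rearranged in a very short time, along paths of bounded length.

\begin{lem}\label{lem:move}
Let $\e\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $Q_1,\dots,Q_n$ be disjoint closed balls with centers $y_i$, and let $z_i\in\T^d$. There are $\sigma\in(0,\e)$ and $a\in C_c^\infty((0,\sigma)\times\T^d;\R^d)$ such that $\E|X^x_\sigma-z_i|\le\e$ for $x\in Q_i$, and
\[
\E\int_0^\sigma|a(t,X^x_t)|\dd t\le\max_i\diam Q_i+\max_i|y_i-z_i|+\e\qquad\text{for all }x\in\T^d .
\]
\item[(b)] Let $x_+\ne x_-$ and $\pi_\pm\in\sP$. There are $\sigma\in(0,\e)$ and a smooth field $a$ on $[0,\sigma]\times\T^d$ such that $W_1(\Law X_\sigma^{x_\pm},\pi_\pm)\le\e$ and $M(a;x_+,x_-)\le C_d$, where $C_d$ depends only on $d$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $q_i:[0,1]\to\T^d$ be a minimal geodesic from $y_i$ to $z_i$. Since $d\ge2$, the image of each $q_i-q_j$ is a null set. After arbitrarily small translations we may therefore assume that $q_i(s)\ne q_j(s)$ for all $s$ and all $i\ne j$.

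We run two deterministic flows in succession. The first is that of $-\sum_i\chi_i(x)(x-q_i(0))$, where the cutoffs $\chi_i\ge0$ equal $1$ on $Q_i$ and are supported in slightly larger disjoint balls. Its trajectories are segments within these balls. After a long time it maps $Q_i$ into an arbitrarily small ball around $q_i(0)$. The second is that of $\sum_i\chi(x-q_i(s))\dot q_i(s)$, $s\in[0,1]$, where $0\le\chi\le1$ equals $1$ near the origin and has very small support. It translates the small ball around $q_i(0)$ to a ball around $q_i(1)$, and its speed is at most $\max_i|y_i-z_i|$.

After a time change, the concatenation is generated by some $b\in C_c^\infty((0,1)\times\T^d;\R^d)$. Put $a(t,x)=\sigma^{-1}b(t/\sigma,x)$. In the time variable $t/\sigma$, the diffusion has drift $b$ and noise intensity $\beta\sqrt\sigma$. Both estimates follow from Gr\"onwall's lemma when $\sigma$ is small.

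(b) First take $a=0$ for a very short time. The two laws are then absolutely continuous and almost entirely carried by disjoint neighborhoods of $x_\pm$. By Vitali's covering theorem, each of them is almost entirely carried by finitely many disjoint closed balls of very small mass inside its own neighborhood. Assign targets to these balls so as to approximate $\pi_\pm$, and apply (a).
\end{proof}

The next estimate is the only place where uniqueness is used.

\begin{prop}\label{prop:key}
Let $\kappa>0$ be such that $I+\kappa|v|^2$ is admissible. For every $T>0$, every smooth field $a$ and all $x_\pm\in\T^d$,
\[
\mathcal D(a;x_+,x_-)\ge-C\sqrt{\big(\kappa+|x_+-x_-|\big)\,M(a;x_+,x_-)},
\]
where $C$ depends only on $L,G,\beta,d$.
\end{prop}

\begin{proof}
In this proof, the constants $C,C_1,C_2$ depend only on $L,G,\beta,d$. We may assume that $a$ vanishes near $t=0$ and that $\mathcal D=-4\gamma<0$. Write $d_0=|x_+-x_-|$.

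\smallskip
\emph{Step 1: two sets of flows.} Since $\mathcal D=-4\gamma$, we can choose constants $c_\pm$ such that
\[
c_\mp+J(x_\mp;m^\pm)=c_\pm+J(x_\pm;m^\pm)+2\gamma
\]
for both choices of sign. By \eqref{eq:diff}, the map $\mu\mapsto J(x_+;\mu)-J(x_-;\mu)$ is $C_1M$-Lipschitz for the uniform distance between flows. Put $\theta=\gamma/(C_1M)$.

We will build a game on a longer interval $[t_0,T]$ with $t_0<0$; the time shift is harmless. Let $\mathcal C_\pm$ be the set of continuous flows $\mu$ on $[t_0,T]$ such that $W_1(\mu_t,m_t^\pm)\le\theta$ for all $t\in[0,T]$. These sets are non-empty, closed and convex, and
\begin{equation}\label{eq:gap}
c_\mp+J(x_\mp;\mu)\ge c_\pm+J(x_\pm;\mu)+\gamma\qquad\text{for }\mu\in\mathcal C_\pm .
\end{equation}
In particular they are disjoint.

\smallskip
\emph{Step 2: the game.} Let $\e>0$ be small, and choose $r\le\e$ with $r^2(1+1/\kappa)\le\e$. Let $Q_\pm$ be the closed balls of radius $r$ centered at $x_+\pm2re_1$, and let $Q'_\pm$ be the concentric balls of radius $r/2$. Use Lemma \ref{lem:move}(a), with targets $x_\pm$, to extend $a$ to an interval $[t_1,0]$. Put $t_0=t_1-r^2$, and set $a=0$ on $[t_0,t_1]$.

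Let $Y^y$ be the diffusion with drift $a$ started from $y$ at time $t_1$. Let $\Phi_0(y;\mu)$ be its expected cost on $[t_1,T]$, with running cost $I$ and final cost $G$. This function is bounded uniformly in $(y,\mu)$. If the tolerance in the lemma is small enough, then for $y\in Q_\pm$ and every $\mu$,
\begin{equation}\label{eq:close}
|\Phi_0(y;\mu)-J(x_\pm;\mu)|\le C(d_0+\e),\qquad\sup_{t\in[0,T]}W_1(\Law Y^y_t,m_t^\pm)\le\e .
\end{equation}

Next we charge a toll just after time $t_1$. Take $c\in C^\infty(\T^d)$ with $c=c_\pm$ on $Q'_\pm$, $c\ge c_\pm$ on $Q_\pm$, and $c$ equal to a very large constant outside $Q_+\cup Q_-$. Take a smooth probability density $\psi(t)$ supported so close to the right of $t_1$ that
\[
\Phi(y;\mu):=\Phi_0(y;\mu)+\E\int_{t_1}^T\psi(t)c(Y_t^y)\dd t
\]
is within $\e$ of $\Phi_0(y;\mu)+c(y)$ for all $y$. For $\mu\in\mathcal C_+$, put $J_0=c_++J(x_+;\mu)$. By \eqref{eq:gap} and \eqref{eq:close},
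\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi(y;\mu)&\le J_0+C(d_0+\e)&&\text{for }y\in Q_+',\\
\Phi(y;\mu)&\ge J_0+\gamma\mathbf 1_{\{y\notin Q_+\}}-C(d_0+\e)&&\text{for all }y .
\end{aligned}
\end{equation}

Finally, let $\chi(t)$ be smooth, zero on $[t_0,t_1]$ and positive on $(t_1,T]$. For $\Lambda>0$ put $\lambda=\kappa+\Lambda\chi$, and define
\[
\widetilde L(t,x,\mu,v)=I(x,\mu,v)+\lambda(t)|v-a(t,x)|^2+\psi(t)c(x).
\]
This Lagrangian is admissible, and $\widetilde L-L$ does not depend on $\mu$. We consider the game $(\widetilde L,G)$ started from $\delta_{x_+}$ at time $t_0$.

\smallskip
\emph{Step 3: the best response to $\mu\in\mathcal C_+$.} By scaling, $p:=\PP(x_++\beta B_{r^2}\in Q'_+)$ is bounded below by a positive constant depending only on $\beta$ and $d$. Brownian motion conditioned on this event has an adapted drift $v$ with $\E\int_0^{r^2}|v|^2\dd t=2\beta^2\log(1/p)$; this is the entropy formula of \cite{Fol}. Use this control on $[t_0,t_1]$ and the feedback $a$ afterwards. By \eqref{eq:Phi}, the optimal cost is at most
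\begin{equation}\label{eq:upper}
J_0+C(\kappa+d_0+\e).
\end{equation}

Now let $(X,v)$ be optimal, and put $e_t=v_t-a(t,X_t)$. Since $I$ grows linearly and $\lambda\ge\kappa$, the bound \eqref{eq:upper} shows that $\E\int\lambda|e|^2\dd t$ is bounded independently of $\Lambda$ and $\mu$. By dominated convergence, $\int_{t_1}^T\lambda^{-1}\dd t\to0$ as $\Lambda\to\infty$. So $\E\int_{t_1}^T|e|\dd t\to0$ by the Cauchy--Schwarz inequality.

Let $Y$ be the diffusion with drift $a$, driven by the same Brownian motion, with $Y_{t_1}=X_{t_1}$. Gr\"onwall's lemma gives $\E\sup_{[t_1,T]}|X-Y|\to0$, uniformly in $\mu\in\mathcal C_+$. On $[t_0,t_1]$ we have $\widetilde L\ge-C(1+1/\kappa)$, so this interval contributes at least $-C\e$ to the cost. On $[t_1,T]$ we drop the term $\lambda|e|^2$ and use the bounds on $\pa_xI$ and $\pa_vI$. For $\Lambda$ large, the optimal cost is thus at least
\[
\E\,\Phi(X_{t_1};\mu)-C\e\ \ge\ J_0+\gamma\,\PP(X_{t_1}\notin Q_+)-C(d_0+\e).
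\]
Comparing with \eqref{eq:upper}, we get $\PP(X_{t_1}\notin Q_+)\le C(\kappa+d_0+\e)/\gamma$. By \eqref{eq:close}, for $\Lambda$ large,
\[
\sup_{t\in[0,T]}W_1\big(\Psi(\mu)_t,m_t^+\big)\le C_2\frac{\kappa+d_0+\e}{\gamma}+2\e\qquad\text{for all }\mu\in\mathcal C_+ .
\]
The same argument applies to $\mathcal C_-$.

If $C_2(\kappa+d_0)/\gamma<\theta$, then for $\e$ small and $\Lambda$ large both sets $\mathcal C_\pm$ are invariant under $\Psi$. Each then contains an equilibrium, which contradicts (ii). Hence $\gamma^2\le C_1C_2(\kappa+d_0)M$.
\end{proof}

\subsection{An inequality along loops}

Let $\varphi\in C^\infty_c(\R^d)$ be supported in the open unit ball, with $\int\varphi^2=1$. Let $Z$ be a random variable with density $\varphi^2$, and put $\xi=2\nu\nabla\varphi(Z)/\varphi(Z)$, which is square integrable. Given a smooth $1$-periodic curve $q$ in $\T^d$, the \emph{cell} with center $q$ and radius $\delta$ is the family of measures on $\T^d\times\R^d$
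\[
\eta_t=\Law\big(q(t)+\delta Z,\ \dot q(t)+\xi/\delta\big).
\]
Its first marginal has a smooth density $m_t$. The second coordinate equals $j/m$ evaluated at the first, where $j=\dot q\,m+\nu\nabla m$. Moreover
\begin{equation}\label{eq:cell}
\pa_tm-\nu\Delta m+\Div j=0,\qquad|j|\le C\sqrt m .
\end{equation}

\begin{prop}\label{prop:loop}
Consider $2n$ cells whose closed balls $\overline B(q_i(t),\delta_i)$ are pairwise disjoint at every time. Let $\eta^+$ be the average of the first $n$ and $\eta^-$ the average of the others, and let $m^\pm$ be their first marginals. Then
\[
\mathcal Q:=\int_0^1\big\la L(\cdot,m^+_t,\cdot)-L(\cdot,m_t^-,\cdot),\ \eta^+_t-\eta^-_t\big\ra\dd t\ \ge\ 0 .
\]
\end{prop}

\begin{proof}
Here constants may depend on the cells. Let $j^\pm$ be the averaged fluxes, which satisfy \eqref{eq:cell}. Fix $N\in\mathbb N$, and define on $[0,N]\times\T^d$ the smooth field
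\[
a_\e=\frac{j^++j^-}{m^++m^-+\e}.
\]
Let $\zeta(t,x)$ be smooth, equal to $1$ on the support of $m^+$ and to $0$ on that of $m^-$. Then $a_\e(m^++\e\zeta)=j^+$. So $m^++\e\zeta$ solves the Fokker--Planck equation with drift $a_\e$, up to the error $\e(\pa_t-\nu\Delta)\zeta$. By $L^1$ contraction, the solution with initial value $m_0^+$ stays within $C_N\e$ of $m^+_t$ in $L^1$. The same holds for $m^-$.

By \eqref{eq:cell}, $|a_\e|\le C\e^{-1/2}$. On $\{m^\pm>0\}$ we also have $|a_\e|\le|j^\pm|/m^\pm$ and $a_\e\to j^\pm/m^\pm$. Since $I$ grows linearly, it follows that
\[
\lim_{\e\to0}\mathcal D(a_\e;m_0^+,m_0^-)\le N\mathcal Q+C,\qquad\lim_{\e\to0}M(a_\e;m_0^+,m_0^-)\le CN,
\]
with $C$ independent of $N$.

Fix $\e$ small. Precede $a_\e$ by a field from Lemma \ref{lem:move}(b) that takes two distinct points $x_\pm$ to laws sufficiently close to $m_0^\pm$. This changes $\mathcal D$ and $M$ by amounts bounded independently of $N$. Proposition \ref{prop:key}, with a fixed $\kappa$, now gives $N\mathcal Q\ge-C-C\sqrt N$. Divide by $N$ and let $N\to\infty$.
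\end{proof}

\subsection{The structure of the interaction}

\begin{prop}\label{prop:affine}
The function $v\mapsto I(x,\mu,v)$ is affine for all $(x,\mu)$.
\end{prop}

\begin{proof}
Let $c:\R\to\R^d$ be smooth and $1$-periodic. Let $Y=\dot c(\tau)$, where $\tau$ is uniform on $[0,1]$ and independent of $Z$. For a function $D(x,v)$, put
\[
\mathcal JD(x)=\E D(x,Y)-D(x,0).
\]
We will show that $\mathcal JI(\cdot,\mu,\cdot)=0$.

Consider Proposition \ref{prop:loop} for cells with constant centers. Replace some of the centers $x$ by $x+c(kt)/k$, and let $k\to\infty$ along the integers. We see that the inequality remains true when some of the cells $\Law(x+\delta Z,\xi/\delta)$ are replaced by the \emph{shaken} cells $\Law(x+\delta Z,Y+\xi/\delta)$. Shaking does not change the first marginal.

Fix $\omega\in(0,1)$, and choose $\varphi$ constant on a large enough ball so that $\PP(\xi\neq0)\le\omega$. Let $\bar\mu$ be finitely supported with rational weights, and let $x$ be an atom of $\bar\mu$, of mass $p$. Let $y_+\neq y_-$ lie outside the support of $\bar\mu$. Take $\delta_0$ so small that the balls $\overline B(y_\pm,\delta_0)$ are disjoint and miss this support. For arbitrarily large $n$ we can write $\bar\mu=\frac1{n-1}\sum_{i=2}^n\delta_{x_i}$. Let $S=\{i:x_i=x\}$, so that $|S|=p(n-1)$. For the moment, perturb the $x_i$ slightly to make them distinct. Put
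\[
\mu^\pm=\frac1n\Big(\Law(y_\pm+\delta_0Z)+\sum_{i=2}^n\delta_{x_i}\Big),\qquad D=L(\cdot,\mu^+,\cdot)-L(\cdot,\mu^-,\cdot).
\]
By \eqref{eq:diff}, $|D|\le C(1+|v|)/n$ and $|\pa_vD|\le C/n$.

Let $s\in\{-1,1\}$ and let $\delta$ be small. The family $\pm$ consists of the cell of radius $\delta_0$ at $y_\pm$ and the cells of radius $\delta$ at $x_i\pm2s\delta e_1$. In the family $+$ we shake the cells with $i\in S$. The first marginals of the two families are within $C\delta$ of $\mu^\pm$. Write $Y_i=Y\mathbf 1_{\{i\in S\}}$. Proposition \ref{prop:loop}, multiplied by $n$, gives as $\delta\to0$
\[
\sum_{i=2}^n\E\Big[D\big(x_i+2s\delta e_1+\delta Z,\,Y_i+\tfrac\xi\delta\big)-D\big(x_i-2s\delta e_1+\delta Z,\,\tfrac\xi\delta\big)\Big]\ge-\frac{C_0}n-o(1).
\]
The term $C_0/n$ bounds the contribution of the two cells at $y_\pm$; the constant $C_0$ depends on $\varphi$ and $\delta_0$, but not on $n$. We have also replaced the exact difference of Lagrangians by $D$. By \eqref{eq:diff}, the remainder $R$ satisfies $|\pa_xR|\le C\delta(1+|v|)$ and $|\pa_vR|\le C\delta$, so it contributes $O(\delta)$ to each expectation.

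Now average over $s=\pm1$. The terms with $i\notin S$ cancel, and we obtain
\[
\frac12\sum_{s=\pm1}\sum_{i\in S}\E\Big[D\big(x_i+2s\delta e_1+\delta Z,\,Y+\tfrac\xi\delta\big)-D\big(x_i+2s\delta e_1+\delta Z,\,\tfrac\xi\delta\big)\Big]\ge-\frac{C_0}n-o(1).
\]
Each bracket is bounded by $C/n$, where $C$ depends on $c$ but not on $\varphi$ or $\delta_0$. On the event $\{\xi=0\}$, it converges to $D(x_i,Y)-D(x_i,0)$. Let $\delta\to0$, and then return the $x_i$ to their original positions. This gives
\[
p(n-1)\Big(\mathcal JD(x)+\frac{C\omega}n\Big)\ge-\frac{C_0}n .
\]
Put $L_y(x,v)=\delta_\mu L(x,\bar\mu,v,y)$. As $n\to\infty$, we have $nD\to\E[L_{y_++\delta_0Z}-L_{y_-+\delta_0Z}]$ locally uniformly. Letting $n\to\infty$, then $\delta_0\to0$, then $\omega\to0$, we find $\mathcal JL_{y_+}(x)\ge\mathcal JL_{y_-}(x)$. Exchanging $y_\pm$ gives equality.

The quadruples $(x,\bar\mu,y_+,y_-)$ considered above are dense. So $\mathcal JL_y(x)$ is independent of $y$, for all $x$ and $\bar\mu$. Integrating along the segment from $\Leb$ to $\mu$ gives $\mathcal JI(\cdot,\mu,\cdot)=0$.

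Let $l(v)=I(x,\mu,v)-I(x,\mu,0)$. Approximating closed polygons by smooth curves $c$, we get $\sum p_il(v_i)=0$ whenever $p_i>0$ and $\sum p_iv_i=0$. Sums of two terms show that $l$ is odd and homogeneous. Sums of three terms show that it is additive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove (ii)$\Rightarrow$(iii). By Proposition \ref{prop:affine} we can write
\[
I(x,\mu,v)=b(x,\mu)\cdot v+\nu\Div_xb(x,\mu)+F(x,\mu),
\]
where $b$ and $F$ are smooth and $b(\cdot,\Leb)=0$.

\smallskip
\emph{Step 1: $F$ is monotone.} For a cell with center $q$, an integration by parts gives
\[
\la I(\cdot,\mu,\cdot),\eta_t\ra=\la b(\cdot,\mu)\cdot\dot q+F(\cdot,\mu),m_t\ra .
\]
For $\mathbf x\in(\T^d)^n$, let $\mu_{\mathbf x}$ be its empirical measure. Consider the $C^1$ one-form on $(\T^d)^{2n}$
\[
\Omega=\frac1n\sum_{i=1}^n\Big\{\big[b(x_i,\mu_{\mathbf x})-b(x_i,\mu_{\mathbf y})\big]\cdot\mathrm dx_i+\big[b(y_i,\mu_{\mathbf y})-b(y_i,\mu_{\mathbf x})\big]\cdot\mathrm dy_i\Big\}.
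\]
Letting the radii tend to zero in Proposition \ref{prop:loop}, we obtain
\begin{equation}\label{eq:loop}
\oint\Omega+\int_0^1\big\la F(\cdot,\mu_{\mathbf x(t)})-F(\cdot,\mu_{\mathbf y(t)}),\ \mu_{\mathbf x(t)}-\mu_{\mathbf y(t)}\big\ra\dd t\ge0
\end{equation}
for every smooth loop $(\mathbf x,\mathbf y)$ without collisions. Since $d\ge2$, collisions can be removed by small translations, so \eqref{eq:loop} holds for every smooth loop. Constant loops and the density of empirical measures show that $F$ is LL monotone.

\smallskip
\emph{Step 2: the kernel.} Replace $t$ by $kt$ in a loop, with $k\in\mathbb Z\setminus\{0\}$. The first term of \eqref{eq:loop} is multiplied by $k$, and the second is unchanged. Hence $\oint\Omega=0$ for every loop, and $\mathrm d\Omega=0$. The components of $\mathrm d\Omega$ that mix $x_1$ and $y_1$ give
\[
\pa_\mu b(x_1,\mu_{\mathbf y},y_1)=\pa_\mu b(y_1,\mu_{\mathbf x},x_1)^\top,\qquad\text{where }(\pa_\mu b)_{ij}=\pa_{y^j}\delta_\mu b_i .
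\]
Since $n$ is arbitrary, density gives $\pa_\mu b(x,\mu',y)=\pa_\mu b(y,\mu,x)^\top$ for all $x,y,\mu,\mu'$. So $\pa_\mu b=A(x,y)$ does not depend on the measure, and $A(x,y)=A(y,x)^\top$.

The rows of $A$ are gradients in $y$ of periodic functions. By the symmetry, its columns are gradients in $x$ of periodic functions. Thus the Fourier coefficient $\widehat A(k,l)$ is a multiple of $k\otimes l$, and it vanishes if $k=0$ or $l=0$. Consequently $A=\nabla_x\nabla_yK$ for a unique smooth $K$ with zero mean in each variable. By uniqueness, $K$ is symmetric. The maps $b$ and $\nabla K\mu$ have the same Wasserstein gradient, and both vanish at $\Leb$, so they coincide. This proves \eqref{eq:L} with $L_0=L(\cdot,\Leb,\cdot)$.

\smallskip
\emph{Step 3: the final cost.} Put $\widetilde G=G+\frac12K\mu$. Consider any smooth field $a$ on $[0,\sigma]$ and any points $x_\pm$, and let $\rho=m^+-m^-$. The Fokker--Planck equation gives
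\[
\la a\cdot\nabla K\rho+\nu\Delta K\rho,\rho\ra=\la K\rho,\pa_t\rho\ra=\frac12\frac{\mathrm d}{\mathrm dt}\la K\rho,\rho\ra .
\]
Therefore
\[
\mathcal D(a;x_+,x_-)=\int_0^\sigma\la F(m^+_t)-F(m^-_t),\rho_t\ra\dd t+\la\widetilde G(m^+_\sigma)-\widetilde G(m^-_\sigma),\rho_\sigma\ra-\tfrac12\la K\rho_0,\rho_0\ra .
\]
Since $I$ is affine in $v$, Proposition \ref{prop:key} now applies with every $\kappa>0$. Given $\pi_\pm\in\sP$, take $a$ from Lemma \ref{lem:move}(b) and let $\e\to0$. We get
\[
\la\widetilde G(\pi_+)-\widetilde G(\pi_-),\pi_+-\pi_-\ra\ge\tfrac12\la K\rho_0,\rho_0\ra-C\sqrt{\kappa+|x_+-x_-|},
\]
where $\rho_0=\delta_{x_+}-\delta_{x_-}$. Letting $\kappa\to0$ and $x_-\to x_+$ shows that $\widetilde G$ is LL monotone.
\end{proof}

\begin{rmk}
Small values of $\kappa$ were used only in Step 3. For $\kappa$ large, the private cost $\widetilde L-L$ is itself convex in $v$. So \eqref{eq:L} and the monotonicity of $F$ already follow from uniqueness under convex private costs, for any one smooth final cost.
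\end{rmk}

\section{Necessity for time independent potentials}

We now prove Theorem \ref{thm:quad}. Here the drift of the agents cannot be forced. Instead we trap most of the population in deep wells and let the rest move slowly between two regions. This produces an equilibrium of Leray--Schauder index $-1$.

We use the standard properties of the degree \cite[Section 8]{Dei}. In particular, if $\mathcal A$ is a compact linear operator and $1$ is not an eigenvalue, then $\Id-\mathcal A$ has degree $(-1)^N$ on balls around the origin, where $N$ is the total algebraic multiplicity of the eigenvalues of $\mathcal A$ in $(1,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:quad}]
By Theorem \ref{thm:suff} and Lemma \ref{lem:ws}, it suffices to construct two equilibria when $F$ is not LL monotone.

\smallskip
\emph{Step 1: a diffusion with one slow mode.} There are $\bar\mu,\mu_\pm\in\sP$ with $\la F'(\bar\mu)(\mu_+-\mu_-),\mu_+-\mu_-\ra<0$. By approximation we may take all three finitely supported, and the supports of $\mu_\pm$ disjoint. Since $d\ge2$, there is a smoothly embedded ball with connected complement that contains the support of $\mu_+$ in its interior and misses that of $\mu_-$. Multiply a defining function of this ball by a positive function peaked at the atoms. This gives $\zeta\in C^\infty(\T^d)$ such that $0$ is a regular value, both sets $\{\pm\zeta>0\}$ are connected, and
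\[
\int_{\{\pm\zeta>0\}}\zeta^2=\frac12,\qquad q:=-\la F'(\bar\mu)\rho,\rho\ra>0,\quad\text{where }\rho:=\zeta|\zeta| .
\]
For $h\in(0,1)$ put $\pi=(\zeta^2+h)/(1+h)$ and $U=-\nu\log\pi$. The diffusion with drift $-\nabla U$ is reversible with respect to $\pi$. Let $P_t$ be its semigroup, and let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\nu\Delta+\nabla U\cdot\nabla$ in $L^2(\pi)$. We claim that, as $h\to0$,
\begin{equation}\label{eq:spec}
\lambda_1\to0,\qquad\liminf\lambda_2>0,\qquad\phi_1\pi\to\rho\ \text{ in }L^1,
\end{equation}
where $\phi_1$ is a normalized eigenfunction for $\lambda_1$, with a suitable sign.

The Rayleigh quotient of the truncation of $\zeta/\sqrt h$ to $[-1,1]$, minus its mean, is $O(\sqrt h)$. This gives the first claim. For the others, fix $r_0$ small, and let $\bar\phi_\pm$ be the Lebesgue average of a function $\phi$ over $\{\pm\zeta>r_0\}$. The domains $\{\pm\zeta>r\}$, $0\le r\le r_0$, are connected and uniformly bi-Lipschitz equivalent. Hence
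\[
\int_{\{\pm\zeta>r\}}|\phi-\bar\phi_\pm|^2\dd x\le C\int_{\{\pm\zeta>r\}}|\nabla\phi|^2\dd x .
\]
Integrate this in $r\in[0,r_0]$ against $h\delta_0+2r\dd r$. The resulting weight $h+\min(|\zeta|,r_0)^2$ is comparable to $\pi$, uniformly in $h$. So
\[
\sum_\pm\int_{\{\pm\zeta>0\}}|\phi-\bar\phi_\pm|^2\dd\pi\le C\int|\nabla\phi|^2\dd\pi .
\]
The min-max principle now bounds $\lambda_2$ from below. The same inequality shows that $\phi_1$ is asymptotically constant, in $L^2(\pi)$, on each set $\{\pm\zeta>0\}$. As $\phi_1$ has mean $0$ and norm $1$, the two constants tend to $\pm1$ after a choice of sign. This proves \eqref{eq:spec}.

\smallskip
\emph{Step 2: a game with a frozen background.} Put $T=1/\lambda_1$, $\e=c\beta^2\lambda_1$ and $\mu_\e=(1-\e)\bar\mu+\e\pi$, where $c>0$ will be chosen independently of $h$. Let $\PP_x$ be the law of the diffusion started at $x$. For $f\in\mathcal Y:=C([0,T]\times\T^d)$, define probability measures $\PP^f_x$ by
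\begin{equation}\label{eq:tilt}
\frac{\mathrm d\PP^f_x}{\mathrm d\PP_x}\ \propto\ \exp\Big(-\beta^{-2}\int_0^Tf(t,X_t)\dd t\Big).
\end{equation}
Let $m^f_t$ be the time marginals of $\int\PP^f_x\dd\pi(x)$, and set
\[
\Theta(f)(t,x)=F\big(x,(1-\e)\bar\mu+\e m_t^f\big)-F(x,\mu_\e).
\]
The map $\Theta:\mathcal Y\to\mathcal Y$ is continuous, has bounded range, and satisfies $\Theta(0)=0$. On bounded sets the densities \eqref{eq:tilt} are uniformly bounded. So the flows $m^f$ are uniformly H\"older there, and $\Theta$ is compact. Thus $\Id-\Theta$ has degree $1$ on large balls.

Expanding \eqref{eq:tilt} shows that $\Theta$ is Fr\'echet differentiable at $0$. The first variation of $\la\phi,m_t^f\ra$ is
\[
-\beta^{-2}\!\int\!\!\int_0^T\!\mathrm{Cov}_x\big(\phi(X_t),f_s(X_s)\big)\dd s\dd\pi(x)=-\beta^{-2}\!\int_0^T\!\big(\phi,(P_{|t-s|}-P_{t+s})f_s\big)_{L^2(\pi)}\dd s .
\]
To obtain $D\Theta(0)f(t,x)$, take $\phi=\e\,\delta_\mu F(x,\mu_\e,\cdot)$. Rescale time to $[0,1]$ and expand in eigenfunctions. The constant mode cancels. The modes of index at least $2$ contribute an operator of norm $O(\lambda_1/\lambda_2)$. By \eqref{eq:spec}, as $h\to0$ the operator $D\Theta(0)$ converges in norm to
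\[
\mathcal Af(\tau,x)=-c\,F'(\bar\mu)\rho(x)\int_0^1\Gamma(\tau,\sigma)\la f_\sigma,\rho\ra\dd\sigma,\qquad\Gamma(\tau,\sigma)=e^{-|\tau-\sigma|}-e^{-\tau-\sigma}.
\]
The operator $\mathcal A$ factors through $f\mapsto\la f,\rho\ra\in C([0,1])$. So its non-zero eigenvalues, with their algebraic multiplicities, are those of the integral operator $cq\,\Gamma$. Now $\Gamma/2$ is the Green function of $-r''+r$ with boundary conditions $r(0)=0$ and $r'(1)+r(1)=0$. Hence $\Gamma$ has simple eigenvalues $\gamma_1>\gamma_2>\dots>0$.

Choose $c$ with $cq\gamma_1>1>cq\gamma_2$. Then $\Id-\mathcal A$ is invertible and has degree $-1$. Fix $h$ so small that $\e<1$ and the same holds for $\Id-D\Theta(0)$. Then $\Id-\Theta$ has degree $-1$ on a small ball $\mathcal B_1$ around $0$, and degree $1$ on a large ball $\mathcal B_2$.

\smallskip
\emph{Step 3: trapping the background.} Let $z_j$ be the atoms of $\bar\mu$. For small $\delta>0$, take $U^\delta\in C^\infty(\T^d)$ equal to $U$ outside the balls $B(z_j,\delta)$ and to $\Lambda|x-z_j|^2$ on $B(z_j,\delta/2)$. Let $\PP^\delta_x$ be the law of the diffusion with drift $-\nabla U^\delta$. Choose $\Lambda=\Lambda(\delta)$ so large that under $\PP^\delta_{z_j}$ the process leaves $B(z_j,\delta/2)$ before time $T$ with probability at most $\delta$. Since $d\ge2$, points are polar for the diffusion with drift $-\nabla U$. Therefore
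\[
\int\|\PP_x^\delta-\PP_x\|_{TV}\dd\pi(x)\to0\qquad\text{as }\delta\to0 .
\]
Tilt $\PP^\delta_x$ as in \eqref{eq:tilt}, and let $m^{f,\delta}$ be the resulting flow of marginals with initial law $\mu_\e$. Put
\[
\Theta^\delta(f)(t,x)=F(x,m_t^{f,\delta})-F(x,\mu_\e).
\]
This map is again continuous and compact. For $f\in\overline{\mathcal B_2}$ the tilting densities are bounded independently of $\delta$. Hence $m^{f,\delta}\to(1-\e)\bar\mu+\e m^f$ and $\Theta^\delta\to\Theta$, uniformly on $\overline{\mathcal B_2}$. So for small $\delta$, the map $\Id-\Theta^\delta$ has degree $-1$ on $\mathcal B_1$ and degree $2$ on $\mathcal B_2\setminus\overline{\mathcal B_1}$. Thus $\Theta^\delta$ has at least two fixed points.

Finally, set
\[
\ell=\tfrac12|\nabla U^\delta|^2-\nu\Delta U^\delta-F(\cdot,\mu_\e),\qquad g=U^\delta .
\]
Let $f$ be a fixed point of $\Theta^\delta$. By It\^o's formula, an agent who starts at $x$ and faces the flow $m^{f,\delta}$ pays
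\[
U^\delta(x)+\E\int_0^T\Big(\tfrac12|v_t+\nabla U^\delta(X_t)|^2+f(t,X_t)\Big)\dd t .
\]
By the Hopf--Cole transformation and Girsanov's theorem, the optimal law for this problem is the tilt of $\PP_x^\delta$ by $f$. So $m^{f,\delta}$ is an equilibrium starting from $\mu_\e$. The flow determines $f$, so the two fixed points give distinct equilibria.
\end{proof}

\begin{thebibliography}{GMMZ22}

\bibitem[BM24]{BM} M.~Bansil and A.~R. M\'esz\'aros, \emph{Hidden monotonicity and canonical transformations for mean field games and master equations}, arXiv preprint, March 2024.

\bibitem[BMM25]{BMM} M.~Bansil, A.~R. M\'esz\'aros and C.~Mou, \emph{Global well-posedness of displacement monotone degenerate mean field games master equations}, SIAM J. Control Optim. (2025).

\bibitem[BF19]{BF} M.~Bardi and M.~Fischer, \emph{On non-uniqueness and uniqueness of solutions in finite-horizon mean field games}, ESAIM Control Optim. Calc. Var. 25 (2019).

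\bibitem[BC18]{BC} A.~Briani and P.~Cardaliaguet, \emph{Stable solutions in potential mean field game systems}, NoDEA Nonlinear Differential Equations Appl. 25 (2018).

\bibitem[CDLL19]{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M. Lasry and P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Ann. of Math. Stud. 201, Princeton University Press, 2019.

\bibitem[CL18]{CL} P.~Cardaliaguet and C.-A. Lehalle, \emph{Mean field game of controls and an application to trade crowding}, Math. Financ. Econ. 12 (2018).

\bibitem[CP20]{CP} P.~Cardaliaguet and A.~Porretta, \emph{An introduction to mean field game theory}, in: Mean Field Games, Lecture Notes in Math. 2281, Springer, 2020.

\bibitem[CD18]{CD} R.~Carmona and F.~Delarue, \emph{Probabilistic theory of mean field games with applications I, II}, Springer, 2018.

\bibitem[CDF26]{CDF} A.~Cecchin, L.~Di~Persio and N.~Fraccarolo, \emph{A uniqueness result for finite-state mean field games with non-separable Hamiltonian}, arXiv:2607.22537.

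\bibitem[CCD22]{CCD} J.-F. Chassagneux, D.~Crisan and F.~Delarue, \emph{A probabilistic approach to classical solutions of the master equation for large population equilibria}, Mem. Amer. Math. Soc. 280 (2022).

\bibitem[Cir19]{Cir} M.~Cirant, \emph{On the existence of oscillating solutions in non-monotone mean-field games}, J. Differential Equations 266 (2019).

\bibitem[Dei85]{Dei} K.~Deimling, \emph{Nonlinear functional analysis}, Springer, 1985.

\bibitem[F\"ol85]{Fol} H.~F\"ollmer, \emph{An entropy approach to the time reversal of diffusion processes}, in: Stochastic Differential Systems, Lect. Notes Control Inf. Sci. 69, Springer, 1985.

\bibitem[GMMZ22]{GMMZ} W.~Gangbo, A.~R. M\'esz\'aros, C.~Mou and J.~Zhang, \emph{Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity}, Ann. Probab. 50 (2022).

\bibitem[GM23]{GM} P.~J. Graber and A.~R. M\'esz\'aros, \emph{On monotonicity conditions for mean field games}, J. Funct. Anal. 285 (2023), 110095.

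\bibitem[HMC06]{HMC} M.~Huang, R.~P. Malham\'e and P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006).

\bibitem[JM26]{JM} J.~Jackson and A.~R. M\'esz\'aros, \emph{Unconditional well-posedness of the master equation for monotone mean field games of controls}, arXiv:2601.22845.

\bibitem[LSU68]{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, American Mathematical Society, 1968.

\bibitem[LL07]{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).

\bibitem[LLMS26]{LLMS} S.~Liu, X.~Liu, C.~Mou and D.~Sun, \emph{The global well-posedness for master equations of mean field games of controls}, arXiv:2601.11588.

\bibitem[MZ25]{MZ} C.~Mou and J.~Zhang, \emph{Mean field game master equations with anti-monotonicity conditions}, J. Eur. Math. Soc. (2025).

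\bibitem[Wil72]{Wil} J.~C. Willems, \emph{Dissipative dynamical systems. I. General theory}, Arch. Rational Mech. Anal. 45 (1972).

\end{thebibliography}

\end{document}
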